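\documentclass[a4paper,12pt]{article}
\usepackage{amsfonts,amssymb,amsmath}
\usepackage{parskip}

\newcommand{\F}{{\mathbb F}}
\newcommand{\C}{{\mathbb C}}
\newcommand{\cO}{{\cal O}}
\newcommand{\m}{{\mathfrak m}}

\newenvironment{proof}[1][Proof]{\par\noindent{\em #1}.
}{\hfill\framebox(6,6) \par\medskip}

\newtheorem{propo}{Proposition}
\newtheorem{lemma}{Lemma}
\newtheorem{corol}{Corollary}
\newtheorem{theo}{Theorem}

\begin{document}

\title{Zeros of a vector in the $p+1$ mutually unbiased bases\\
of a space of prime dimension $p$}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Let $p$ be an odd prime. It is determined how many zero coordinates
a non-zero vector of $\C^p$ can have simultaneously in the $p+1$
standard mutually unbiased bases. The least total size of the $p+1$
supports is shown to be $p^2-p+2$, and all vectors attaining it are
found. This settles a problem of Fiorentino and Weigert. The proof
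reduces the Weil representation of $SL_2(p)$ modulo $p$, which turns
zero coordinates into roots of a binary form.

Reduction modulo $p$ also shows that all minors of the matrix of
Kloosterman sums are non-zero, and that a non-trivial combination of
$r$ polynomial phases of degree at most $d$ on $\F_p$ has at most
$d(r-1)$ zeros if $d(r-1)<p$. For $d=1$ this is Chebotarev's theorem.
\end{abstract}

Let $p$ be an odd prime, $\zeta=e^{2\pi i/p}$, and let $V$ be the
space of complex functions on $\F_p$. It has the orthogonal bases
$$B_\infty=\{\delta_b:\ b\in\F_p\},\qquad
B_a=\{\zeta^{ax^2+bx}:\ b\in\F_p\}\quad(a\in\F_p),$$
where $\delta_b$ is the point mass at $b$. Up to normalization they
form the standard complete set of mutually unbiased bases
\cite{Iv,WF}. For $\psi\in V$, let $z_\ell(\psi)$ be the number of zero
coordinates of $\psi$ in $B_\ell$, and let
$s_\ell(\psi)=p-z_\ell(\psi)$ be the size of its support.

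By a theorem of Chebotarev (see \cite{SL}), no minor of the matrix
$(\zeta^{xb})$ vanishes. This is equivalent to Tao's uncertainty
principle $s_\infty(\psi)+s_0(\psi)\geq p+1$ for $\psi\neq0$
\cite{Ta}. Fiorentino and Weigert \cite{FW} took up the problem of
finding the sharp inequality for all $p+1$ bases. They proved that
$\sum_\ell s_\ell(\psi)\geq(p+1)^2/2$ and found the true minimum for
$p\leq7$, leaving the general case open. We know of no later
improvement. The following theorem solves the problem for every $p$
and every subset of the bases.

\begin{theo}\label{th1}
$(A)$ Let $z_\ell$ $(\ell\in\F_p\cup\{\infty\})$ be non-negative
integers. A vector $\psi\neq0$ with $z_\ell(\psi)\geq z_\ell$ for all
$\ell$ exists if and only if
\begin{equation}\label{eq1}
\sum_\ell\lceil z_\ell/2\rceil\leq\frac{p-1}{2}\qquad\mbox{or}\qquad
\sum_\ell\lfloor z_\ell/2\rfloor\leq\frac{p-3}{2}.
\end{equation}

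$(B)$ For any $k\geq2$ of the bases, the least possible sum of the $k$
support sizes of a non-zero vector is $(k-1)(p-1)+2$. For all $p+1$
bases it is $p^2-p+2$.

$(C)$ Every vector with $\sum_\ell s_\ell(\psi)=p^2-p+2$ is obtained
from an odd function by a translation and a multiplication by a
character of $\F_p$. Up to scalars there are exactly
$p^2\binom{(p^2-1)/2}{(p-3)/2}$ such vectors.

$(D)$ If $p$ vectors are chosen from $\bigcup_\ell B_\ell$ and exactly
one basis contributes an odd number of them, then they form a basis
of $V$. Any $(p+1)/2$ vectors of $\bigcup_\ell B_\ell$ are linearly
independent, and some $(p+3)/2$ are not.
\end{theo}

For two bases, the first assertion of $(D)$ is Chebotarev's theorem.
The usual estimate by inner products \cite{DE,GN} gives independence
only for about $\sqrt p$ vectors.

The idea of the proof is taken from Zalesskii and Suprunenko
\cite{ZS}. They showed that the two complex Weil representations of a
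symplectic group over $\F_p$ stay irreducible modulo $p$, and identified
the resulting representations of the algebraic group. They used the
complex representations to study the modular ones. We pass information
in the opposite direction. In rank one the reductions are spaces of
binary forms, the $p+1$ bases correspond to the rational points of the
projective line, and (\ref{eq1}) counts roots.

Reduction modulo $1-\zeta$ is a known way to prove Chebotarev's theorem
\cite{Ta,Fr,GGI}. Its version for even and odd functions and two bases
is in \cite{GKK}. What we add is the action of $SL_2$ on the
reduction, which lets us compare all the bases at once. After the
proof we extend Chebotarev's theorem to polynomial phases of arbitrary
degree (Theorem \ref{th2}).

\bigskip
{\large Notation and some known facts}.

\smallskip
Define operators on $V$ by $(X\psi)(x)=\psi(x+1)$,
$(Z\psi)(x)=\zeta^x\psi(x)$ and $(J\psi)(x)=\psi(-x)$. Then
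$XZ=\zeta ZX$. Let $E$ be the group generated by $X$ and $Z$, and let
$\overline E\cong\F_p^2$ be its quotient by the scalars. We write
$V^+$ and $V^-$ for the spaces of even and odd functions, and
$\psi=\psi^++\psi^-$ with $\psi^\pm\in V^\pm$. Put
$$m_+=(p-1)/2,\qquad m_-=(p-3)/2,$$
so that $\dim V^\pm=m_\pm+1$. Let $H=SL_2(p)$,
$u=\left(\begin{smallmatrix}1&1\\0&1\end{smallmatrix}\right)$,
$w=\left(\begin{smallmatrix}0&1\\-1&0\end{smallmatrix}\right)$ and
$U=\langle u\rangle$.

\medskip
(I) The Weil representation $\theta$ of $H$ on $V$ (see \cite{Ge})
satisfies
$$(\theta(u)\psi)(x)=\zeta^{x^2}\psi(x),\qquad
(\theta(w)\psi)(x)=\gamma\sum_t\zeta^{2xt}\psi(t),\qquad
\theta(-1)=\pm J,$$
where $\gamma\neq0$ is a constant. The subspaces $V^\pm$ are
irreducible. The group $\theta(H)$ normalizes $E$, and $\overline E$ is
the natural $H$-module.

Put $h_\infty=1$ and $h_a=u^aw$. The groups $U_\ell=h_\ell
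Uh_\ell^{-1}$ are the $p+1$ Sylow $p$-subgroups of $H$, and
$\theta(h_\ell)$ carries $B_\infty$ to $B_\ell$ up to a scalar. Hence
$z_\ell(\psi)$ is the number of zeros of the function
$$\psi_\ell=\theta(h_\ell)^{-1}\psi.$$
Note that $(\psi^\pm)_\ell=(\psi_\ell)^\pm$. If $\psi$ is replaced by
$g\psi$ with $g\in E$, then the zero set of $\psi_\ell$ is translated
by $\sigma_\ell(g)$, where $\sigma_\ell$ is a linear form on
$\overline E$ whose kernel is the line fixed by $U_\ell$. So any two of
the forms $\sigma_\ell$ are linearly independent.

\medskip
(II) We identify $\C$, as an abstract field, with an algebraic closure
of ${\mathbb Q}_p$. Let $\nu$ be the valuation with $\nu(\zeta-1)=1$,
so that $\nu(p)=p-1$. Let $\cO$ be its valuation ring, $\m$ the maximal
ideal, and $P=\cO/\m$, an algebraically closed field of characteristic
$p$. Finitely generated torsion-free $\cO$-modules are free. A
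{\it lattice} in a complex vector space is a finitely generated
$\cO$-submodule $M$ spanning it, and $\overline M=M/\m M$ is its
reduction. A vector of $M$ is {\it primitive} if its image in
$\overline M$ is non-zero. Every non-zero vector has a primitive
multiple.

\medskip
(III) Let $R_m$ be the $SL_2(P)$-module of binary forms of degree $m$.
The irreducible $PH$-modules are the $R_m$ with $0\leq m<p$. The
reduction of any $H$-stable lattice in $V^\pm$ is isomorphic to
$R_{m_\pm}$. This is the case $n=1$ of \cite[Theorem 1 and (II)]{ZS};
that case goes back to \cite{BN}.

\medskip
\begin{lemma}\label{l1}
Let $m<p$. Suppose that a non-zero form in $R_m$ lies, for each $\ell$,
in a $U_\ell$-stable subspace of codimension $j_\ell$. Then
$\sum_\ell j_\ell\leq m$.
\end{lemma}

\begin{proof}
Let $t_\ell$ be a non-zero linear form fixed by $U_\ell$. A generator
$u_\ell$ of $U_\ell$ sends a suitable linear form $t$ to $t+t_\ell$, and
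$(u_\ell-1)^mt^m=m!\,t_\ell^m\neq0$. So $u_\ell$ has a single Jordan
block on $R_m$. Its only stable subspace of codimension $j$ therefore
consists of the forms divisible by $t_\ell^j$. The $t_\ell$ are
pairwise non-proportional, so the given form is divisible by
$\prod_\ell t_\ell^{j_\ell}$.
\end{proof}

\begin{propo}\label{p1}
Let $W$ be a complex $H$-module of dimension $m+1$ that is irreducible
modulo $p$. Then each $U_\ell$ has simple spectrum on $W$. If
$0\neq\psi\in W$ has zero component in $n_\ell$ of the eigenlines of
$U_\ell$, then $\sum_\ell n_\ell\leq m$.
\end{propo}

\begin{proof}
Let $M$ be an $H$-stable lattice, so that $\overline M\cong R_m$. As
$\overline M$ is a cyclic $PU_\ell$-module, Nakayama's lemma shows that
$W$ is a cyclic $\C U_\ell$-module. Hence the spectrum is simple. Take
$\psi$ primitive, and let $W_\ell$ be the sum of the eigenlines of
$U_\ell$ in which $\psi$ has non-zero component. Then $M\cap W_\ell$ is
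a direct summand of $M$ as an $\cO$-module. Its image in $\overline M$
is $U_\ell$-stable, has codimension $n_\ell$, and contains
$\overline\psi$. Now apply Lemma \ref{l1}.
\end{proof}

The proposition applies to even and to odd functions. A general
function may vanish at points where neither its even nor its odd part
does, so we need a lattice linking $V^+$ with $V^-$. Fix $\varpi$ with
$\varpi^2=\zeta-1$, and put
$$y(x)=\frac{\zeta^x-\zeta^{-x}}{2\varpi}\qquad(x\in\F_p).$$
This function is odd, its values are pairwise distinct, and
$\nu(y(x))=1/2$ for $x\neq0$. We also write $y$ for the operator of
multiplication by it. The lattice below is an analogue of the
Barnes--Wall lattice of the Clifford group \cite{NRS}; related lattices
occur in \cite{GM}.

\begin{lemma}\label{l2}
There is an even function $e$ without zeros such that the lattice
$\Lambda$ with basis $e,ye,\ldots,y^{p-1}e$ is stable under $\theta(H)$
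and $E$.
\end{lemma}

\begin{proof}
Put $\alpha=(X-1)/\varpi$ and $\beta=(Z-1)/\varpi$. The eigenvalues of
these operators lie in $\m$, and the relation $XZ=\zeta ZX$ becomes
\begin{equation}\label{eq2}
\alpha\beta=\zeta\beta\alpha+1+\varpi(\alpha+\beta).
\end{equation}
By (\ref{eq2}) and the Cayley--Hamilton theorem, the algebra
$A=\cO[\alpha,\beta]$ is spanned over $\cO$ by the $\beta^i\alpha^j$
with $i,j<p$. It contains $E$. The identity $gg'-1=g(g'-1)+(g-1)$ shows
that it contains $(g-1)/\varpi$ for all $g\in E$. These elements
generate $A$, so $\theta(H)$ normalizes $A$. Hence, for any lattice
$M$ in $V$, the sum $\Lambda=\sum_{h\in H}A\theta(h)M$ is a lattice
stable under $A$ and $\theta(H)$. Since $\theta(-1)=\pm J$ and $p$ is
odd, $\Lambda=\Lambda^+\oplus\Lambda^-$ with
$\Lambda^\pm=\Lambda\cap V^\pm$.

We have $y=\frac12Z^{-1}(Z+1)\beta\in A$. On $\overline\Lambda$ the
operator $Z$ is trivial, so $y$ acts there as $\beta$. Thus $\alpha$
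and $y$ are nilpotent on $\overline\Lambda$, and $\alpha y-y\alpha=1$
there by (\ref{eq2}). If $0\neq v\in\overline\Lambda$ and $\alpha v=0$,
then $\alpha^{p-1}y^{p-1}v=(p-1)!\,v\neq0$. So $y$ has a single Jordan
block on $\overline\Lambda$.

Choose $e\in\Lambda^+\cup\Lambda^-$ with $\overline e\notin
y\overline\Lambda$. By Nakayama's lemma, $e,ye,\ldots,y^{p-1}e$ is a
basis of $\Lambda$. Exactly $(p+1)/2$ of these functions have the
parity of $e$, so $e$ is even. They span $V$, so $e$ has no zeros.
\end{proof}

For $\psi\in\Lambda$ we can now write
$$\psi_\ell=F_\ell(y)e,\qquad
F_\ell(T)=\sum_{j=0}^{p-1}c_{\ell,j}T^j\in\cO[T].$$
The coefficients with even $j$ belong to $\psi^+$, and those with odd
$j$ to $\psi^-$. The polynomial $F_\ell$ is divisible in $\cO[T]$ by
$\prod(T-y(x))$, where $x$ runs over the zeros of $\psi_\ell$. Hence
\begin{equation}\label{eq3}
\nu(c_{\ell,j})\geq\frac{z_\ell(\psi)-j}{2}\qquad
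\mbox{for }j<z_\ell(\psi).
\end{equation}

\begin{lemma}\label{l3}
Let $\psi\in\Lambda^\pm$ be primitive. Suppose that, for each $\ell$,
the first $j_\ell$ of the coefficients $c_{\ell,j}$ of the corresponding
parity lie in $\m$. Then $\sum_\ell j_\ell\leq m_\pm$.
\end{lemma}

\begin{proof}
The image of $\psi_\ell$ lies in the subspace
$y^{2j_\ell}\overline{\Lambda^\pm}$, which has codimension $j_\ell$. It
is $U$-stable because $\theta(u)$ commutes with $y$. Applying
$\theta(h_\ell)$, we see that $\overline\psi$ lies in a $U_\ell$-stable
subspace of codimension $j_\ell$. Now use (III) and Lemma \ref{l1}.
\end{proof}

{\bf Proof of Theorem \ref{th1}}. Let $\psi\neq0$, and scale it to be
primitive in $\Lambda$. Then $\psi^+$ or $\psi^-$ is primitive. There
are $\lceil z/2\rceil$ even and $\lfloor z/2\rfloor$ odd integers $j$
with $0\leq j<z$. So (\ref{eq3}) and Lemma \ref{l3} give
\begin{equation}\label{eq4}
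\begin{array}{ll}
\sum_\ell\lceil z_\ell(\psi)/2\rceil\leq m_+&\mbox{ if $\psi^+$ is
primitive},\\[4pt]
\sum_\ell\lfloor z_\ell(\psi)/2\rfloor\leq m_-&\mbox{ if $\psi^-$ is
primitive}.
\end{array}
\end{equation}
This proves that (\ref{eq1}) is necessary.

Suppose that the first inequality in (\ref{eq1}) holds. The equations
$\psi_\ell(x)=0$, $1\leq x\leq\lceil z_\ell/2\rceil$, are fewer than
$\dim V^+$, so they have a non-zero even solution. For this solution
$\psi_\ell$ has at least $2\lceil z_\ell/2\rceil\geq z_\ell$ zeros. If
the second inequality holds, then the equations $\psi_\ell(x)=0$,
$1\leq x\leq\lfloor z_\ell/2\rfloor$, have a non-zero odd solution. In
this case $\psi_\ell$ also vanishes at $0$, so it has at least
$2\lfloor z_\ell/2\rfloor+1\geq z_\ell$ zeros. This proves $(A)$.

By (\ref{eq1}), the number of zero coordinates in $k\geq2$ bases is at
most $\max(p-1,\,p-3+k)=p-3+k$. This is attained by taking $z_\ell=p-2$
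for one of the bases and $z_\ell=1$ for the other $k-1$. Since
$kp-(p-3+k)=(k-1)(p-1)+2$, we obtain $(B)$.

\medskip
We turn to $(C)$. Let $\psi$ be primitive, put $z_\ell=z_\ell(\psi)$,
and suppose that $\sum_\ell z_\ell=2p-2$. The first line of (\ref{eq4})
would bound this sum by $p-1$. Hence $\psi^-$ is primitive, and the
second line forces all $z_\ell$ to be odd, with
\begin{equation}\label{eq5}
\sum_\ell(z_\ell-1)/2=m_-.
\end{equation}
So the set $S=\{\ell:\ z_\ell=1\}$ has at least $p+1-m_-=(p+5)/2$
elements. Choose distinct $\ell_1,\ell_2\in S$. By (I), after replacing
$\psi$ by $g\psi$ with a suitable $g\in E$, we may assume that
$\psi_{\ell_1}(0)=\psi_{\ell_2}(0)=0$. This changes neither the
$z_\ell$ nor the primitivity of $\psi$, so $\psi^-$ is still primitive.
For $\ell\in S$ the coefficient $c_{\ell,1}$ is a unit, for otherwise
(\ref{eq3}) and (\ref{eq5}) would contradict Lemma \ref{l3} for
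$\psi^-$.

We show that $\psi^+=0$. Suppose that $\psi^+=c\varphi$ with $c\neq0$
and $\varphi\in\Lambda^+$ primitive. The coefficients of $\varphi$ are
the numbers $c_{\ell,j}/c$ with $j$ even.

First let $\nu(c)\leq1/2$. By (\ref{eq3}), $c_{\ell,j}/c\in\m$ for even
$j\leq z_\ell-3$. Moreover, $c_{\ell_1,0}=c_{\ell_2,0}=0$. So Lemma
\ref{l3} applies to $\varphi$ with $j_{\ell_1}=j_{\ell_2}=1$ and
$j_\ell=(z_\ell-1)/2$ for the remaining $\ell$. By (\ref{eq5}) these
numbers add up to $m_-+2>m_+$, a contradiction.

Now let $\nu(c)>1/2$. Take $\ell\in S$ and $x\neq0$. In the sum
$$F_\ell(y(x))=c_{\ell,0}+c_{\ell,1}y(x)+c_{\ell,2}y(x)^2+\cdots$$
the second term has valuation $1/2$ and all the others have larger
valuation. Hence $\psi_\ell(x)\neq0$. So the single zero of $\psi_\ell$
is at $0$, that is, $c_{\ell,0}=0$. Lemma \ref{l3} for $\varphi$ gives
$|S|\leq m_+$, again a contradiction. Thus $\psi$ is odd.

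It remains to count. For an odd function $\psi$, the equality
$\sum z_\ell(\psi)=2p-2$ means that $\psi_\ell(x)=0$ for exactly $m_-$
of the $(p^2-1)/2$ pairs $(\ell,\{x,-x\})$ with $x\neq0$. These pairs
label the eigenlines of the groups $U_\ell$ in $V^-$. By Proposition
\ref{p1}, any $m_-$ of the equations $\psi_\ell(x)=0$ define a line in
$V^-$ on which no further equation holds. So there are
$\binom{(p^2-1)/2}{m_-}$ extremal lines in $V^-$. If an extremal $\psi$
and $g\psi$ $(g\in E)$ are both odd, then $\sigma_\ell(g)=0$ for all
$\ell\in S$, so $g$ is scalar. Hence each $E$-orbit of extremal lines
has $p^2$ members, exactly one of which is odd. This proves $(C)$.

\medskip
Finally, choose $p$ vectors as in $(D)$, with $z_\ell$ of them in
$B_\ell$. Then $\sum\lceil z_\ell/2\rceil=m_++1$ and
$\sum\lfloor z_\ell/2\rfloor=m_-+1$. By $(A)$, no non-zero vector is
orthogonal to all of them, so they form a basis. Given $(p+1)/2$
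vectors, add one vector from each basis with an odd contribution,
except one such basis; if all contributions are even, add any one
vector. We now have at most $p$ vectors and exactly one odd
contribution, which can be enlarged until the total is $p$. So the
given vectors are independent. The $p+1$ functions $\delta_0$ and
$\zeta^{ax^2}$ are even, so any $(p+3)/2$ of them are dependent. The
theorem is proved.

\medskip
Proposition \ref{p1} applies to other representations as well.

\begin{corol}\label{c1}
Let $K(a,b)=\sum_{x\in\F_p^*}\zeta^{ax+b/x}$. All minors of the matrix
$(K(a,b))_{a,b\in\F_p^*}$ are non-zero.
\end{corol}

\begin{proof}
Let $W$ be the space of functions on $\F_p\cup\{\infty\}$ with sum
zero. This is the Steinberg module of $H$; it has dimension $p$ and is
irreducible modulo $p$. For $a\neq0$ put $e_a(x)=\zeta^{ax}$ on $\F_p$,
$e_a(\infty)=0$, and $e'_a(x)=e_a(1/x)$. The $e_a$ are eigenvectors of
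$U$, and the $e'_a$ are eigenvectors of the opposite Sylow subgroup.
For the invariant bilinear form $(f,f')=\sum_xf(x)f'(x)$ we have
$(e_a,e'_b)=K(a,b)$.

If a minor of size $k$ vanishes, then some non-zero combination $\psi$
of $k$ vectors $e'_b$ satisfies $(e_a,\psi)=0$ for $k$ values of $a$.
So $\psi$ has zero component in the corresponding $k$ eigenlines
$\C e_{-a}$ of $U$, and in $p-k$ eigenlines of the opposite subgroup.
This contradicts Proposition \ref{p1} with $m=p-1$.
\end{proof}

We now pass from quadratic phases to phases of arbitrary degree.
Chebotarev's theorem says that a non-trivial combination of $r$
characters of $\F_p$ has at most $r-1$ zeros. For phases $\zeta^{Q(x)}$
with $\deg Q\leq d$, Weil's bound for exponential sums gives linear
independence only up to about $\sqrt p/(d-1)$ functions. On the real
line, a non-trivial combination of $r$ Gaussian densities with distinct
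variances has at most $2(r-1)$ zeros \cite{KMV}. We show that the
analogous bound holds on $\F_p$ in every degree.

\begin{theo}\label{th2}
Let $Q_1,\ldots,Q_r\in\F_p[x]$ have degree at most $d$, and let
$Q_i-Q_j$ be non-constant for $i\neq j$. Suppose that $d(r-1)<p$ and
that $c_1,\ldots,c_r\in\C$ are not all zero. Then the function
$f=\sum_ic_i\zeta^{Q_i(x)}$ has at most $d(r-1)$ zeros in $\F_p$.
\end{theo}

The bound is attained for all admissible $r$ when $d$ divides $p-1$:
take $f=\prod_{i<r}(\zeta^{x^d}-\zeta^{t_i})$, where the $t_i$ are
distinct non-zero $d$th powers.

The lattice $\Lambda$ was built on a variable of valuation $1/2$. For
degree $d$ we use a variable of valuation $1/d$. Let
$\tau:\F_p\to\cO$ be the Teichm\"uller map, so that $\tau$ is
multiplicative, $\tau^p=\tau$, and $\tau(t)\equiv t \pmod p$. Fix
$\varpi_d$ with $\varpi_d^d=\zeta-1$, put $y_d=\varpi_d\tau$, and let
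$\Lambda_d$ be the lattice with basis $1,y_d,\ldots,y_d^{p-1}$. Since
$y_d^p=\varpi_d^{p-1}y_d$, this lattice is a ring, and
$\overline{\Lambda_d}=P[T]/(T^p)$, where $T$ is the image of $y_d$. For
$0\neq f\in V$, the reduction of a primitive multiple of $f$ is a
non-zero polynomial in $T$ of degree less than $p$. Let ${\rm ord}_df$
and $\deg_df$ be the least and the greatest exponents occurring in it.

\begin{lemma}\label{l4}
Let $0\neq f\in V$ and $d\geq1$.

$(a)$ The function $f$ has at most ${\rm ord}_df$ zeros.

$(b)$ $\deg_{d+1}f\leq{\rm ord}_df$.

$(c)$ For $a\in\F_p$ the function $\zeta^{ax^d}$ lies in $\Lambda_d$,
and its reduction is $\sum_{j<p}(aT^d)^j/j!$ modulo $T^p$.
\end{lemma}

\begin{proof}
Take $f=F(y_d)$ primitive, with $F\in\cO[T]$ of degree less than $p$.
The zeros of $f$ give distinct roots of $F$ lying in $\m$, whence
$(a)$.

Write $f=\sum_{j<p}b_j\tau^j$. The exponents occurring in the reduction
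for $\Lambda_d$ are those $j$ which minimize $\nu(b_j)-j/d$. If
$j>i={\rm ord}_df$, then
$$\nu(b_j)-\nu(b_i)\geq(j-i)/d>(j-i)/(d+1).$$
So $j$ does not minimize $\nu(b_j)-j/(d+1)$. This proves $(b)$.

For an integer $t$ with $0\leq t<p$ we have
$\zeta^t=\sum_{j<p}(\zeta-1)^j\binom tj$. Replacing $t$ by $\tau(t)$
changes the terms with $j>0$ by multiples of $p(\zeta-1)$. Taking
$t=ax^d$, we obtain
$$\zeta^{ax^d}=\sum_{j<p}\frac1{j!}\prod_{0\leq i<j}
\bigl(\tau(a)y_d^d-i(\zeta-1)\bigr)+p(\zeta-1)g,$$
where $g$ has values in $\cO$. The values of $\tau$ are distinct modulo
$\m$, so $g$ is an $\cO$-combination of $1,\tau,\ldots,\tau^{p-1}$.
Hence $\varpi_d^{p-1}g\in\Lambda_d$. As $\nu(p(\zeta-1))=p>(p-1)/d$,
the last term lies in $\m\Lambda_d$, and $(c)$ follows.
\end{proof}

{\bf Proof of Theorem \ref{th2}}. We may assume that all $c_i\neq0$ and
$d\geq1$. By Lemma \ref{l4}$(a)$ it suffices to show that $f\neq0$ and
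${\rm ord}_df\leq d(r-1)$. We use induction on $d$.

Group the terms according to the coefficient $a$ of $x^d$:
$$f=\sum_a\zeta^{ax^d}g_a,$$
where $g_a$ is a combination of $r_a\geq1$ phases of degree at most
$d-1$, and $\sum r_a=r$. Then $g_a\neq0$ and
\begin{equation}\label{eq6}
\deg_dg_a\leq(d-1)(r_a-1).
\end{equation}
Indeed, if $d=1$, then $r_a=1$ and $g_a$ is a non-zero constant. If
$d>1$, use the induction hypothesis and Lemma \ref{l4}$(b)$.

Scale $f$ so that all $g_a$ lie in $\Lambda_d$ and at least one is
primitive. Let $G_a(T)$ be the reduction of $g_a$; it is zero or has
degree $\deg_dg_a$. By Lemma \ref{l4}$(c)$, $f\in\Lambda_d$ and
$$\overline f\equiv\sum_aG_a(T)\sum_{j<p}\frac{(aT^d)^j}{j!}
\pmod{T^p}.$$
Write $G_a(T)=\sum_{\rho=0}^{d-1}T^\rho G_{a,\rho}(T^d)$, and fix $\rho$
such that not all $G_{a,\rho}$ are zero. Put
$n=\sum(\deg G_{a,\rho}+1)$, the sum being over the non-zero
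$G_{a,\rho}$. For these, (\ref{eq6}) gives
$d\deg G_{a,\rho}+\rho\leq(d-1)(r_a-1)$. So $\deg G_{a,\rho}\leq r_a-1$,
and $\deg G_{a,\rho}\leq r_a-2$ if $\rho>0$. Thus $n\leq r$, and
$n\leq r-1$ if $\rho>0$. In both cases
\begin{equation}\label{eq7}
d(n-1)+\rho\leq d(r-1)<p.
\end{equation}

Let $G_{a,\rho}(Y)=\sum_i\gamma_{a,i}Y^i$, and define a linear form on
$P[Y]$ by
$$L(\Phi)=\sum_{a,i}\gamma_{a,i}\Phi^{(i)}(a),$$
where $\Phi^{(i)}$ is the $i$th derivative. For $0\leq j<n$, the
coefficient of $T^{dj+\rho}$ in $\overline f$ equals $L(Y^j)/j!$. The
orders of the derivatives involved are less than $n\leq p$. So, by the
Chinese remainder theorem, the $n$ values $\Phi^{(i)}(a)$ with
$i\leq\deg G_{a,\rho}$ can be prescribed arbitrarily by a polynomial
$\Phi$ of degree less than $n$. Therefore $L(Y^j)\neq0$ for some $j<n$.
By (\ref{eq7}), $\overline f\neq0$ and ${\rm ord}_df\leq d(r-1)$. The
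theorem is proved.

\medskip
Let $E_n$ be the tensor product of $n$ copies of $E$, acting on the
functions on $\F_p^n$. A common eigenvector of a maximal abelian
subgroup of $E_n$ is called a {\it stabilizer state}. For $n=1$ these
are the multiples of the vectors of the bases $B_\ell$. The last part
of Theorem \ref{th1}$(D)$ extends to every $n$.

\begin{corol}\label{c2}
$(a)$ Let $Q_1,\ldots,Q_r\in\F_p[x_1,\ldots,x_n]$ have degree at most
$d$ and non-constant pairwise differences, and let $d(r-1)<p$. Then a
non-trivial combination of the $\zeta^{Q_i}$ has at most
$d(r-1)p^{n-1}$ zeros in $\F_p^n$.

$(b)$ For every $n$, the least number of pairwise non-proportional,
linearly dependent stabilizer states is $(p+3)/2$.
\end{corol}

\begin{proof}
We may assume that $r\geq2$ and that the coefficient of $\zeta^{Q_1}$
is non-zero. The product of the top homogeneous parts of the
polynomials $Q_i-Q_1$ $(i>1)$ is a non-zero form of positive degree
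less than $p$. So it is non-zero at some $v\in\F_p^n\setminus\{0\}$. On
each line in the direction $v$, all $Q_i-Q_1$ are non-constant. Hence
the combination stays non-trivial on the line after proportional
phases are collected. Applying Theorem \ref{th2} to the $p^{n-1}$
lines gives $(a)$.

Each stabilizer state determines a Lagrangian subspace of $\F_p^{2n}$.
The Weil representation of $Sp_{2n}(p)$ permutes the states compatibly
with its transitive action on the Lagrangians. A state whose
Lagrangian is transversal to that of the multiplication operators is a
multiple of $\zeta^Q$ with $\deg Q\leq2$ (see \cite{Gr}). The
proportion of Lagrangians not transversal to a given one is
$$1-\prod_{i=1}^n(1+p^{-i})^{-1}<\frac1{p-1}.$$
So, given $r\leq(p+1)/2$ states, some Lagrangian is transversal to all
of theirs, and we may assume that all $r$ states are quadratic phases.
As $2(r-1)<p$, they are independent by $(a)$. To obtain $(p+3)/2$
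dependent states, tensor those of Theorem \ref{th1}$(D)$ with a fixed
state in the remaining variables.
\end{proof}

Theorem \ref{th1} concerns prime dimensions only; the minimum for
dimensions $p^n$ with $n>1$ is not determined here. Corollary
\ref{c2}$(a)$ requires $d(r-1)<p$, so it does not address the quadratic
uncertainty problem on $\F_2^n$ posed in \cite{Fi}.

\end{document}
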